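\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ko}{\mathcal O}
\newcommand{\kc}{\mathcal C}
\newcommand{\kn}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[The Delta Invariant over Bases of Any Dimension]{The Delta Invariant and Fiberwise Normalization over Bases of Any Dimension with Arbitrary Residue Fields}
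\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Greuel and Pfister proved the semicontinuity of the delta invariant, and a $\delta$-constant criterion for fiberwise normalization, for families of isolated non-normal singularities over a principal ideal domain. They conjectured that the criterion holds over every normal base. We prove both results for excellent families over a normal base of any dimension whose local rings are regular, or $F$-pure, or have perfect residue field. In the first two cases the residue fields are arbitrary. We also show that the conjecture is false in general: for every imperfect field there is a normal surface singularity with this residue field carrying a $\delta$-constant family of reduced curves that has no fiberwise normalization.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

By a theorem of Teissier and Raynaud \cite{Te80}, the members of a flat family of reduced curves over a normal base can be normalized simultaneously exactly when their delta invariant is constant. Chiang-Hsieh and Lipman \cite{CL06} gave an algebraic proof for local bases with perfect residue field. They also treated projective families of higher dimension by means of Hilbert polynomials. Koll\'ar \cite{Ko11} extended the projective criterion to generically reduced fibers and seminormal bases, again with perfect residue fields at the closed points.

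A delta invariant for non-reduced singularities was introduced in \cite{BG90} for curves and in \cite{Gr17} for isolated non-normal singularities (INNSs) of any dimension. Over smooth complex bases of higher dimension, L\^e proved the $\delta$-constant criterion for generically reduced plane curves \cite{Le12}, and for families of generically reduced curves whose normalized total space is Cohen--Macaulay \cite{Le15}.

Greuel and Pfister \cite{GP21} allow arbitrary residue fields. They consider a flat family $X\to S$ of INNSs, where $S$ is the spectrum of a principal ideal domain with generic point $\eta$. They prove that $\delta(X_s)\ge\delta(X_\eta)$, and that $\delta$ is constant if and only if the part of $X$ of positive relative dimension has a fiberwise normalization \cite[Theorems 22 and 33]{GP21}. For perfect residue fields this is a criterion for simultaneous normalization \cite[Corollary 34]{GP21}. They conjecture that both criteria remain valid over a normal base of any dimension.

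We prove the inequality $\delta(X_s)\ge\delta(X_\eta)$ over a normal base of any dimension, provided that $\ko_{S,s}$ is regular (or a pure subring of a regular local ring), or is $F$-pure, or has perfect residue field. Equality then holds exactly when the normalization of the part of positive relative dimension is flat over $s$ with normal fiber (Theorem \ref{thm.semi}). Consequently the criterion for fiberwise normalization holds over all regular bases, for example $\mathbb Z[t_1,\dots,t_n]$ or $k[t_1,\dots,t_n]$ with $k$ any field, and over all normal $F$-pure bases (Theorem \ref{thm.crit}). The conjectured criterion for simultaneous normalization follows as well (Corollary \ref{cor.sim}). The fibers may have embedded points and components of different dimensions, and they need not be geometrically reduced anywhere. The morphism need not be of finite type. We do assume that the rings are excellent, where \cite{GP21} asks only for Nagata rings, because we pass to completions.

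For general normal bases the conjecture on fiberwise normalization is false. Over every imperfect field $k$ we construct a $\delta$-constant family of reduced complete intersection curves without fiberwise normalization, on the normal surface singularity
\[
u^p+zv^p=w^{p+1},\qquad z\in k\smallsetminus k^p .
\]
A second family has $\delta(X_s)<\delta(X_\eta)$. So the perfect fields are precisely the residue fields for which normality of the base suffices (Theorem \ref{thm.sharp}).

The positive results are proved by studying the limits of $\overline{\ko}_{X_\eta}/\ko_{X_\eta}$ along the valuations centered at $s$. This is a linear algebra version of the use of Quot schemes in \cite{CL06} and of husks in \cite{Ko11}. Each limit is integral over the special fiber after an extension of $k(s)$. The difficulty is that this extension can be inseparable, even for a regular base, and then it can enlarge the normalization. We show that purity forces all limits to come from the normalization over $k(s)$ itself (Lemmas \ref{lem.key} and \ref{lem.limit}). For $F$-pure rings we use Frobenius powers as in tight closure theory. For regular rings we use Andr\'e's theorem on big Cohen--Macaulay algebras \cite{An20}, in the way Hochster and Huneke \cite{HH95} use such algebras to prove that maps of Tor vanish.

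\medskip
{\bf Notation:} Rings are commutative with $1$. We write $\overline D$ for the normalization of the reduction of a Noetherian ring $D$, and $D^{>0}$ for the quotient of $D$ by the intersection of its minimal primes of positive dimension. If $(A,\fm,k)$ is a local base ring and $M$ is an $A$-module, then $M_0:=M/\fm M$, and $\bar h\in M_0$ is the class of $h\in M$. Ranks and unadorned tensor products are taken over $A$.

\section{Delta in a Family of Isolated Non-Normal Singularities}\label{sec.1}

Let $D$ be an excellent algebra over a field $k$ with finitely many non-normal points. Assume that the residue fields at these points and at the isolated points of $\Spec D$ are finite over $k$. As in \cite[Lemma 13]{GP21} we put
\begin{align*}
\eps(D)&:=\dim_k\Ker\big(D\to\overline{D^{>0}}\big),\\
\delta(D)&:=\dim_k\Coker\big(D\to\overline{D^{>0}}\big)-\eps(D).
\end{align*}
Both numbers are sums of local contributions from closed points. By excellence these can be computed in the complete local rings. For a fiber over a point $s$ we always take $k=k(s)$.

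\begin{definition}\label{def.family}
Let $A$ be an excellent normal domain, $R$ an excellent flat $A$-algebra, and $f:X=\Spec R\to S=\Spec A$ the induced map. Let $X^+$ be the reduced union of those irreducible components of $X$ that are not finite over $S$. Let $Y=\Spec B$ be the normalization of $X^+$ and $\mu:R\to B$ the natural map. We call $f$ a \emph{family of INNSs} if
\begin{enumerate}
\item[(F1)] every fiber $X_s$ has finitely many non-normal points, and the residue fields at these points and at the isolated points of $X_s$ are finite over $k(s)$;
\item[(F2)] $\Ker\mu$ and $\Coker\mu$ are finite over $A$;
\item[(F3)] no fiber $Y_s$ has an isolated point.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem.family}
This is the setting of \cite[Theorem 33]{GP21} for a base of any dimension, with $X^+$ in the role of $X^{>1}$. Condition (F2) says that the non-normal locus of $X$ is finite over $S$. If $f$ is of finite type, (F3) says that every component of $X$ with zero-dimensional generic fiber is finite over $S$.

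Let $Z\subset X$ be the union of the supports of $\Ker\mu$ and $\Coker\mu$. It is finite over $S$, and $Y\to X$ is an isomorphism over $X\smallsetminus Z$. By (F3), $Y_s$ has the same generic points as the positive dimensional part of $X_s$, with the same local rings. Hence the two have the same normalization. The generic fiber $Y_\eta$ is normal, so
\begin{equation}\label{eq.generic}
\eps(X_\eta)=\rk\Ker\mu,\qquad \delta(X_\eta)=\rk\Coker\mu-\rk\Ker\mu .
\end{equation}
\end{remark}

Fix $s\in S$ and a non-isolated point $x$ of $X_s$ with $k(x)$ finite over $k(s)$. Replace $A$, $R$ and $B$ by $\widehat\ko_{S,s}$, $\widehat\ko_{X,x}$ and $B\otimes_R\widehat\ko_{X,x}$. By excellence we arrive at the following \emph{local situation}, which we keep through Proposition \ref{prop.local}.
\begin{enumerate}
\item[(L1)] $(A,\fm,k)$ is a complete normal local domain of dimension $n$ with fraction field $K$.
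\item[(L2)] $R$ is a complete local ring, flat over $A$, whose residue field is finite over $k$. The ring $R_0$ has positive dimension and is normal outside its maximal ideal.
\item[(L3)] $\mu:R\to B$ is finite, and its kernel and cokernel are finite over $A$. The ring $B$ is a product of complete normal local domains $C$, each with $\dim C_0>0$.
\end{enumerate}
We set $d:=\rk\Coker\mu-\rk\Ker\mu$ and $\eps:=\eps(R_0)$.

Let $P_1,\dots,P_r$ be the minimal primes of $\fm R$. By flatness they have height $n$. The map $\mu$ is an isomorphism at every non-maximal prime containing $\fm R$, so we may identify the $P_i$ with the minimal primes of $\fm B$. Put
\[
G_i:=\widehat{R_{P_i}},\qquad G:=\prod_iG_i,\qquad N_i:=\overline{R/P_i},\qquad N:=\prod_iN_i .
\]
Then $G$ is flat over $A$ and $\fm$-adically complete, and $G_0$ is the product of the fraction fields of the $N_i$. There are natural maps
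\[
R\to B\to G,\qquad R_0\to B_0\to N\subset G_0,
\]
and $N$ is the normalization of both $R_0$ and $B_0$.

\begin{lemma}\label{lem.sat}
For each factor $C$ of $B$, all irreducible components of $\Spec C_0$ have dimension $\dim C-n$. The map $B\to G$ is injective, and $G/B$ is a torsion free $A$-module.
\end{lemma}

\begin{proof}
The first statement holds because $C$ is a catenary local domain and the $P_i$ have height $n$. At least one $P_i$ belongs to $C$, and $C$ injects into this $G_i$. So $B\to G$ is injective.

Let $0\ne a\in\fm$ and let $\fq$ be an associated prime of $C/aC$. It has height one since $C$ is normal. Therefore
\[
\dim C/(\fq+\fm C)\ \ge\ \dim C/\fq-\dim A/aA\ =\ \dim C-n ,
\]
and $\fq$ is contained in some $P_i$. Hence $B/aB\to G/aG$ is injective, that is, $aG\cap B=aB$. Since $a$ is a non-zero divisor on $G$, it is one on $G/B$.
\end{proof}

Let $M$ be a flat and $\fm$-adically complete $A$-module, and let $(h_i)_{i\in I}$ lift a basis of $M_0$. The $h_i$ form a basis of $M/\fm^eM$ over $A/\fm^e$ for every $e$. So each element of $M$ is uniquely a sum $\sum a_ih_i$ with $a_i\to0$ in the $\fm$-adic topology. We call $(h_i)$ a \emph{topological basis}. It follows that, for two such modules, every linear map $M_0\to M'_0$ lifts to a map $M\to M'$. It also follows that a map $M\to M'$ which is injective modulo $\fm$ is split injective, with flat and complete cokernel.

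The kernel of $R_0\to G_0$ has dimension $\eps$. We can therefore choose an $A$-linear map $R\to A^\eps$ such that $R\to G\oplus A^\eps$ is injective modulo $\fm$. Define
\[
H:=(G\oplus A^\eps)/R,\qquad Q:=(B\oplus A^\eps)/R\subset H,\qquad W:=(N\oplus k^\eps)/R_0\subset H_0 .
\]
The module $H$ is flat and complete, and
\begin{equation}\label{eq.quot}
H/Q=G/B,\qquad H_0/W=G_0/N .
\end{equation}

\begin{lemma}\label{lem.Q}
With these definitions the following holds.
\begin{enumerate}
\item $Q$ is a finite $A$-module of rank $d+\eps$, and $\dim_kW=\delta(R_0)+\eps$. Moreover $\rk\Ker\mu\le\eps$.
\item The map $Q_0\to W$ has the same kernel and cokernel as $B_0\to N$.
\item Let $\rho:=\dim_kQ_0-\rk Q\ge0$. Then $\delta(R_0)-d=\delta(B_0)+\rho$.
\item $B$ is flat over $A$ $\iff$ $Q$ is free $\iff$ $\rho=0$. If $A$ is regular, then
\[
\rho=\sum_{i\ge1}(-1)^{i-1}\dim_k\Tor_i^A(B,k).
\]
\end{enumerate}
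\end{lemma}

\begin{proof}
Statement (1) follows from the exact sequence
\[
0\to\Ker\mu\to A^\eps\to Q\to\Coker\mu\to0
\]
and its analogue for $R_0\to N$ and $W$. Statement (2) holds because $R_0$ injects into both $B_0\oplus k^\eps$ and $N\oplus k^\eps$. It gives $\delta(B_0)=\dim_kW-\dim_kQ_0$, and with (1) we get (3).

A retraction of $R\to G\oplus A^\eps$ restricts to $B\oplus A^\eps$, so $B\oplus A^\eps\cong R\oplus Q$ as $A$-modules. Hence $B$ is flat if and only if $Q$ is, and $\Tor^A_i(B,k)=\Tor^A_i(Q,k)$ for $i\ge1$. If $A$ is regular, a finite minimal free resolution gives $\rk Q=\sum_{i\ge0}(-1)^i\dim_k\Tor^A_i(Q,k)$. This proves (4).
\end{proof}

\section{Semicontinuity of the Delta Invariant}\label{sec.2}

If $A$ is a discrete valuation ring, then $G/B$ is flat by Lemma \ref{lem.sat}, so $B_0\subset G_0$ is reduced and $\delta(B_0)\ge0$. For $n\ge2$ the fiber $B_0$ can have embedded points, and Lemma \ref{lem.Q} alone does not give semicontinuity. We use the following conditions on the base. Recall that a ring map $A\to A'$ is \emph{pure} if $M\to M\otimes A'$ is injective for every $A$-module $M$.

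\begin{definition}\label{def.good}
A Noetherian local ring $(A,\fm,k)$ is \emph{good} if at least one of the following holds.
\begin{enumerate}
\item[(a)] There is a pure local map from $A$ to a regular local ring. This is the case if $A$ is regular.
\item[(b)] $A$ has prime characteristic $p$ and is $F$-pure, that is, its Frobenius map is pure.
\item[(c)] $k$ is perfect.
\end{enumerate}
\end{definition}

Let $E$ be the injective hull of $k$ and $\xi$ a generator of its socle. A local map $A\to A'$ is pure if and only if $\xi\otimes1\ne0$ in $E\otimes A'$ \cite[Proposition 6.11]{HR74}. Hence each of the three conditions passes to the completion of $A$.

We will use the following observation several times. Let $A\to(A',\fm')$ be a pure local map, $M$ a flat $A'$-module and $h\in M$. Then
\begin{equation}\label{eq.flat}
\xi\otimes h=0\ \text{ in } E\otimes M\quad\Longrightarrow\quad h\in\fm'M .
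\end{equation}
Indeed, $E\otimes M=(E\otimes A')\otimes_{A'}M$, and flatness gives $h\in\Ann_{A'}(\xi\otimes1)M$.

A \emph{big Cohen--Macaulay algebra} for a Noetherian local ring is an algebra, not necessarily Noetherian, on which every system of parameters is a regular sequence with non-zero quotient. Over a regular local ring such an algebra is faithfully flat \cite[2.4]{An20}. The following theorem is due to Hochster and Huneke \cite{HH95} for rings containing a field, and to Andr\'e in general.

\begin{theorem}[{\cite[Theorem 1.1.1]{An20}}]\label{thm.andre}
For every local map $D\to D'$ of complete Noetherian local domains there are big Cohen--Macaulay algebras $\mathcal D$ for $D$ and $\mathcal D'$ for $D'$, and a ring map $\mathcal D\to\mathcal D'$ compatible with $D\to D'$.
\end{theorem}

We return to the local situation. The next lemma takes the place of a separability assumption on the residue fields.

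\begin{lemma}\label{lem.key}
Assume that $A$ satisfies {\rm(a)} or {\rm(b)}. Let $h\in G$ be such that $\xi\otimes h$ lies in the image of $E\otimes B\to E\otimes G$. Then $\bar h\in N$.
\end{lemma}

\begin{proof}
Fix $i$ and let $h_i\in G_i$ be the component of $h$. We show that $\bar h_i\in N_i$.

\smallskip
\emph{Step 1: the case $\dim N_i\ge2$.} Let $\fq$ be a height one prime of the local ring $N_i$. It lies over a non-maximal prime $P\supset P_i$ of $R$. Since $(R_0)_P$ is normal, it equals $(N_i)_\fq$. The map $B\to G_i$ factors through $B_P=R_P$.

The map $R_P\to G_i$ of flat $A$-modules is injective modulo $\fm$. By induction on the length it stays injective after tensoring with any module of finite length, hence also after tensoring with $E$. So $\xi\otimes h_i$ is the image of an element of $E\otimes R_P$ that is killed by $\fm$. By flatness this element has the form $\xi\otimes g$ with $g\in R_P$. Now \eqref{eq.flat}, with $A'=A$, gives $\bar h_i=\bar g\in(N_i)_\fq$. This holds for all $\fq$, and so $\bar h_i\in N_i$.

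\smallskip
\emph{Step 2: preparations for the case $\dim N_i=1$.} Now $N_i$ is a complete discrete valuation ring. Let $C$ be the factor of $B$ to which $P_i$ belongs, and let $\pi:C\to N_i$ be the natural map. By Lemma \ref{lem.sat}, $\dim C_0=1$ and $\dim C=n+1$. Let $t\in C$ lift a parameter of $C_0$. Then $C$ is a finite extension of $\Lambda:=A[[t]]$, and $P_i$ lies over $\fp:=\fm\Lambda$.

The ring $C_\fp$ is flat over $A$, since its local rings at maximal ideals are among the $R_{P_j}$. Therefore
\[
\Tor_1^{\Lambda_\fp}(C_\fp,\Lambda_\fp/\fm\Lambda_\fp)=\Tor_1^A(C_\fp,k)=0,
\]
and $C_\fp$ is free over $\Lambda_\fp$.

Write $C_t=C[1/t]$. The Artinian ring $C_t/\fm^eC_t$ is the product of the rings $G_j/\fm^eG_j$ with $P_j$ belonging to $C$. So $E\otimes C_t$ is the product of the corresponding $E\otimes G_j$. As $\xi\otimes h$ depends only on $\bar h$, we may replace $h$ by an element of $C_t$. The hypothesis then gives
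\begin{equation}\label{eq.zero}
\xi\otimes[h]=0\quad\text{in }E\otimes(C_t/C),
\end{equation}
and we have to prove that $\pi(h)\in N_i[1/t]$ lies in $N_i$.

\smallskip
\emph{Step 3: $A$ is $F$-pure.} Since $C_\fp$ is free, there are a free $\Lambda$-submodule $F\subset C$ and an element $\Delta\in\Lambda\smallsetminus\fp$ with $\Delta C\subset F$. Let $q$ be a power of $p$ and let $A\to A'=A$ be the $q$-th power map, which is pure. Regard $F_t/F$ as a free $A'$-module. Then
\[
C_t/C\to F_t/F,\qquad [y]\mapsto[\Delta y^q],
\]
is well defined and $A$-linear. By \eqref{eq.zero} and \eqref{eq.flat} we get $\Delta h^q\in F+\fm F_t$. Hence $\pi(\Delta)\pi(h)^q\in N_i$ for all $q$. Since $\pi(\Delta)\ne0$, the valuation of $\pi(h)$ is non-negative.

\smallskip
\emph{Step 4: $A$ satisfies {\rm(a)}.} Let $A\to(A',\fm',k')$ be a pure local map with $A'$ regular and complete. Put $\Lambda':=A'[[t]]$ and $C':=C\otimes_\Lambda\Lambda'$. The algebra $N_i\otimes_{k[[t]]}k'[[t]]$ is non-zero, finite and free over $k'[[t]]$. Let $N'$ be the normalization of its quotient by a minimal prime. This is a complete discrete valuation ring dominating $N_i$.

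The map $\pi$ induces a map $C'\to N'$ whose kernel $P'$ lies over $\fm'\Lambda'$. By Step 2, $C'$ is free over $\Lambda'$ at $\fm'\Lambda'$. So a minimal prime of $C'$ contained in $P'$ meets $\Lambda'$ in zero. The quotient $C''$ of $C'$ by such a prime is a domain and a finite extension of $\Lambda'$. It is therefore complete local, and $C''\to N'$ is a local map.

By Theorem \ref{thm.andre} this map extends to a map $\kc\to\kn$ of big Cohen--Macaulay algebras. Here $\kc$ is flat over the regular ring $\Lambda'$, and $\kn$ is faithfully flat over $N'$. In particular
\[
\kc_t/\kc=\kc\otimes_{\Lambda'}(\Lambda'_t/\Lambda')
\]
is flat over $A'$. By \eqref{eq.zero} and \eqref{eq.flat}, the image of $h$ in $\kc_t$ lies in $\kc+\fm'\kc_t$. Since $\fm'\kn=0$, its image in $\kn_t$ lies in $\kn$. Writing $h=c/t^e$ with $c\in C$, we find $\pi(c)\in t^e\kn\cap N'=t^eN'$. As $N'$ dominates $N_i$, this gives $\pi(h)\in N_i$.
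\end{proof}

\begin{lemma}\label{lem.limit}
Let $A$ be good, and let $V$ be a discrete valuation ring of $K$ dominating $A$, with residue field $k_V$. Put
\[
Q_V:=(Q\otimes K)\cap(H\otimes V)\subset H\otimes K .
\]
Then the image of $Q_V$ in $H_0\otimes_kk_V$ is contained in $W\otimes_kk_V$.
\end{lemma}

\begin{proof}
Assume first (a) or (b), and let $h\in G$ with $\bar h\notin N$. By Lemma \ref{lem.key}, $\xi\otimes[h]\ne0$ in $E\otimes(G/B)$. So some linear map $E\otimes(G/B)\to E$ does not kill this element. Its adjoint is a linear form
\[
\sigma:G/B\to\operatorname{End}_A(E)=A
\]
with $\sigma(h)\notin\fm$. Consider now all linear forms $H\to A$ that vanish on $Q$. By \eqref{eq.quot} we have shown that the common kernel of their reductions $H_0\to k$ is contained in $W$. Forming this common kernel commutes with the field extension $k\subset k_V$. All these forms vanish on $Q_V$, and the claim follows.

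Now let $k$ be perfect. Consider the ring $B_V:=(B\otimes K)\cap(G\otimes V)$ and its image $D$ in $G_0\otimes_kk_V$. We have $Q_V=(B_V\oplus V^\eps)/(R\otimes V)$, so the image of $Q_V$ is
\[
(D\oplus k_V^\eps)/(R_0\otimes_kk_V).
\]
It has dimension at most $\rk Q$, because elements of the torsion free $V$-module $H\otimes V$ with independent reductions are independent. Hence $D$ is finite, and so integral, over $R_0\otimes_kk_V$.

Since $k$ is perfect, $k_V$ is a filtered union of smooth $k$-algebras. Integral closure commutes with smooth base change \cite[tag 03GG]{Stack}, so $N\otimes_kk_V$ is integrally closed in $G_0\otimes_kk_V$. Thus $D\subset N\otimes_kk_V$, which proves the claim.
\end{proof}

\begin{proposition}\label{prop.local}
If $A$ is good, then $\delta(R_0)\ge d$. If equality holds, then $B$ is flat over $A$ and $B_0\cong N$.
\end{proposition}

\begin{proof}
If $A$ is a field, then $B=N$ and the claim is clear. So let $n>0$. Then $A$ is the intersection of the discrete valuation rings of $K$ that dominate it. Indeed, if $y\in K\smallsetminus A$, then $\fm$ and $1/y$ generate a maximal ideal of $A[1/y]$, because $y$ is not integral over $A$. The localization at this ideal is dominated by a discrete valuation ring of $K$ \cite[tag 00PH]{Stack}, which does not contain $y$.

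Choose a topological basis $(h_i)_{i\in I}$ of $H$ and a finite set $J\subset I$ such that $(\bar h_j)_{j\in J}$ is a basis of $W$. Let $c_i:H\otimes K\to K$ be the coordinate functions. We claim that
\begin{equation}\label{eq.min}
\ord_Vc_i(q)\ \ge\ \min_{j\in J}\ord_Vc_j(q)
\end{equation}
for all $i\in I$, all $q\in Q\otimes K$ and all $V$ as in Lemma \ref{lem.limit}.

Let $q\ne0$. The orders $\ord_Vc_i(q)$ tend to infinity, so after scaling $q$ we may assume that their minimum over $I$ is $0$. Choose $0\ne a\in A$ with $aq\in H$, and $e$ with $\fm^eV\subset a\fm_V$. Up to an element of $\fm^eH$, the expansion of $aq$ is a finite sum. It follows that $q\in H\otimes V$, with reduction $\sum_i\overline{c_i(q)}\,\bar h_i\ne0$. By Lemma \ref{lem.limit} this vector lies in $W\otimes_kk_V$. So some $c_j(q)$ with $j\in J$ is a unit of $V$, which proves \eqref{eq.min}.

By \eqref{eq.min} the map $c_J:=(c_j)_{j\in J}:Q\otimes K\to K^J$ is injective. Thus $\rk Q\le\dim_kW$, and $d\le\delta(R_0)$ by Lemma \ref{lem.Q}(1).

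Suppose that equality holds, so that $c_J$ is bijective. Let $q\in Q\otimes K$ with $c_J(q)\in A^J$. By \eqref{eq.min} every $c_i(q)$ lies in every $V$, hence in $A$. For some $a\ne0$ we have $ac_i(q)\to0$, and the Artin--Rees lemma gives $c_i(q)\to0$. So $q\in H$. Since $H/Q=G/B$ is torsion free by Lemma \ref{lem.sat}, we get $q\in Q$.

Therefore $c_J:H\to A^J$ restricts to an isomorphism $Q\cong A^J$. In particular $Q$ is free and $Q_0\to H_0$ is injective. Its image is $W$ for dimension reasons. Now apply Lemma \ref{lem.Q}(2) and (4).
\end{proof}

We can now prove the semicontinuity theorem. We use again the notation of Definition \ref{def.family}.

\begin{theorem}\label{thm.semi}
Let $f:X\to S$ be a family of INNSs, $\eta$ the generic point of $S$, and $s\in S$.
\begin{enumerate}
\item We have $\eps(X_s)\ge\eps(X_\eta)$ and
\[
\delta(X_s)-\delta(X_\eta)=\delta(Y_s)+\rho(s),
\]
where $\rho(s)\ge0$ vanishes if and only if $Y\to S$ is flat at all points of $Y_s$. If $\ko_{S,s}$ is regular, then $\rho(s)=\sum_{i\ge1}(-1)^{i-1}\dim_{k(s)}\Tor_i^A(B,k(s))$.
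\item Assume that $\ko_{S,s}$ is good, for instance regular or $F$-pure. Then
\[
\delta(X_s)\ \ge\ \delta(X_\eta).
\]
Equality holds if and only if $Y\to S$ is flat at all points of $Y_s$ and $Y_s$ is normal.
\item The conclusions of {\rm(2)} also hold if $\ko_{S,s}$ is arbitrary and $Y_s$ is reduced.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Sigma\subset X_s$ consist of the non-normal points of $X_s$, its isolated points, and the points of $Z\cap X_s$. This is a finite set of points with residue fields finite over $k(s)$. Over $X_s\smallsetminus\Sigma$ the scheme $Y$ agrees with $X$, so there it is flat with normal fiber.

Let $M$ be $\Ker\mu$ or $\Coker\mu$. Since $R/\Ann M$ is finite over $A$, we have
\[
M\otimes\widehat\ko_{S,s}=\bigoplus_{x\in\Sigma}M\otimes_R\widehat\ko_{X,x}.
\]
By \eqref{eq.generic}, $\delta(X_\eta)$ and $\eps(X_\eta)$ are therefore the sums over $x\in\Sigma$ of the local numbers $d$ and $\rk\Ker\mu$. The numbers $\delta(X_s)$, $\eps(X_s)$, $\delta(Y_s)$ and the dimensions of the higher Tor modules are also sums of local contributions from $\Sigma$.

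If $x$ is isolated in $X_s$, then no point of $Y$ lies over $x$ by (F3), and $\widehat\ko_{X,x}$ is finite and free over $\widehat\ko_{S,s}$. Such a point contributes equally to the invariants of $X_s$ and of $X_\eta$. At the other points of $\Sigma$ we are in the local situation. Flatness, and normality of the fiber, can be checked after completion.

Summing Lemma \ref{lem.Q} over these points gives (1). Summing Proposition \ref{prop.local} gives the inequality in (2), and shows that equality implies flatness and normality. The converse follows from (1) and (F3). Finally, if $Y_s$ is reduced, then $\delta(Y_s)\ge0$ by (F3), with equality exactly when $Y_s$ is normal. So (3) follows from (1).
\end{proof}

If $A$ is a principal ideal domain, then $\rho(s)=0$, and (1) is the formula of \cite[Theorem 22(3)]{GP21}. The next examples, both variants of \cite[Example 26(1)]{GP21}, show that $\eta$ cannot be replaced by other points near $s$.

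\begin{example}\label{ex.near}
Let $k$ have characteristic $p>0$.

(1) Let $k$ be algebraically closed, $A=k[z]$ and $R=A[x,x^{-1},y]/\langle y^{p+1}-x^p-z\rangle$. Then $X$ is a regular surface, flat over $A$, and the fiber over $z=0$ is smooth. The fiber over $z=c\ne0$ has the singularity $y^{p+1}=(x+c^{1/p})^p$, with $\delta=p(p-1)/2$. So under the hypotheses of \cite[Theorem 22]{GP21}, $\delta$ need not be upper semicontinuous on the closed points. This answers the question left open at the end of \cite[Section 2]{GP21}.

(2) Let $z\in k\smallsetminus k^p$. Consider the constant family over $k[u,v]_{\langle u,v\rangle}$ whose closed fiber is the regular curve $y^{p+1}=x^p+z$. The fiber over the prime $\langle u^p-zv^p\rangle$ has $\delta=p(p-1)/2>0$.
\end{example}

\section{Fiberwise and Simultaneous Normalization}\label{sec.3}

Following \cite[Definition 29]{GP21}, a \emph{fiberwise normalization} of a morphism $X'\to S$ is a finite morphism $\widetilde X\to X'$ such that $\widetilde X\to S$ is flat with normal fibers and all maps $\widetilde X_s\to X'_s$ are birational. It is a \emph{simultaneous normalization} if the fibers $\widetilde X_s$ are geometrically normal.

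\begin{theorem}\label{thm.crit}
Let $f:X\to S$ be a family of INNSs and $f^+:=f|X^+$.
\begin{enumerate}
\item If $f$ or $f^+$ has a fiberwise normalization, then $\delta(X_s)$ is constant on $S$.
\item Assume that all local rings of $S$ are good, for instance that $S$ is regular or $F$-pure. Then $f^+$ has a fiberwise normalization if and only if $\delta(X_s)$ is constant on $S$.
\item For arbitrary normal $S$, the map $f^+$ has a fiberwise normalization if and only if $\delta(X_s)$ is constant and $Y_s$ is reduced at each $s$ where $\ko_{S,s}$ is not good.
\item If no irreducible component of $X$ is finite over $S$, then {\rm(2)} and {\rm(3)} hold with $f$ in place of $f^+$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\widetilde X\to X'$ be a fiberwise normalization, where $X'$ is $X$ or $X^+$. Then $\widetilde X$ is normal, being flat with normal fibers over a normal base \cite[Corollary to Theorem 23.9]{Mat86}. The generic points of $\widetilde X$ and of $X'$ lie over $\eta$, so $\widetilde X\to X'$ is birational. Hence it is the normalization, and $Y$ is open and closed in $\widetilde X$. Thus $Y\to S$ is flat with normal fibers. Theorem \ref{thm.semi}(1) now gives (1) and the necessity of the conditions in (2)--(4).

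Conversely, assume these conditions. By Theorem \ref{thm.semi}(2) and (3), $Y\to S$ is flat with normal fibers. The finite surjective map $Y_s\to(X^+)_s$ is an isomorphism outside finitely many closed points. By (F3) none of these is a generic point, so the map is birational. Hence $Y\to X^+$ is a fiberwise normalization. In the situation of (4) the map $Y\to X$ is surjective, and the same argument applies to it.
\end{proof}

Normal algebras over a perfect field are geometrically normal. So we obtain, for excellent rings, the conjectured extension of \cite[Corollary 34]{GP21}.

\begin{corollary}\label{cor.sim}
Let $f:X\to S$ be a family of INNSs and assume that all residue fields of $S$ are perfect. Then $f^+$ has a simultaneous normalization if and only if $\delta(X_s)$ is constant on $S$. The same holds for $f$ if no irreducible component of $X$ is finite over $S$.\qed
\end{corollary}

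\section{Normal Bases with Imperfect Residue Field}\label{sec.4}

We show that the assumption on the base in Theorems \ref{thm.semi}(2) and \ref{thm.crit}(2) cannot be dropped. In the two propositions below, $k$ is an arbitrary imperfect field of characteristic $p$, and $z\in k\smallsetminus k^p$. The base of the first family is a variant of Merkurjev's normal cone $aT_0^p+bT_1^p=T_2^p$, over which relative cycles can specialize with non-integral multiplicities \cite[Example 3.5.10]{SV00}.

\begin{remark}\label{rem.curves}
Let $A$ be an excellent normal domain and let $R$ be finite and free over a polynomial ring $A[y]$. Assume that $R[1/t]$ is smooth over $A$ for some monic $t\in A[y]$. Then $\Spec R\to\Spec A$ is a family of INNSs with $X^+=X$, and its fibers are geometrically reduced curves.

Indeed, $t$ is a non-zero divisor on $R$ and on all geometric fibers, so these are reduced and (F1) holds. We have $R\subset B\subset t^{-e}R$ for some $e$, which gives (F2). Going down for $A[y]\subset B$ gives (F3).
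\end{remark}

\begin{proposition}\label{prop.const}
Let $A$ be the local ring of $k[u,v,w]/\langle u^p+zv^p-w^{p+1}\rangle$ at the origin, and let $R=A[t,x,y]/\langle f_1,f_2\rangle$ with
\[
f_1=x^p-z-w^pt-t^py,\qquad f_2=y^p-w-v^pt-t^px .
\]
Then $A$ is a two-dimensional normal domain with residue field $k$, and $X\to S$ is a family of geometrically reduced curves with
\[
\delta(X_s)=p^2(p-1)/2\qquad\text{for all }s\in S .
\]
The closed fiber of the normalization of $X$ is not normal. In particular, $X\to S$ has no fiberwise normalization.
\end{proposition}

\begin{proof}
The hypersurface $\Spec A$ is regular where $w\ne0$, by the Jacobian criterion. The ideal $wA$ is prime, since $u^p+zv^p$ is irreducible. So $A$ is regular in codimension one, hence normal.

The ring $R$ is free over $A[t]$ with basis $x^iy^j$, $0\le i,j<p$. The Jacobian determinant of $f_1,f_2$ with respect to $x,y$ is $-t^{2p}$. So Remark \ref{rem.curves} applies. Put $\ell:=u+vx-wy$. The equation of $A$ gives the identity
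\begin{equation}\label{eq.ell}
v^pf_1-w^pf_2=\ell^p-t^p(v^py-w^px).
\end{equation}
In particular $\ell/t$ lies in $B=\overline R$.

\smallskip
\emph{The delta invariant of the fibers.} Let $s\in S$ and $\kappa=k(s)$. In each of three cases we define an algebra $D\supset R\otimes\kappa$ that is finite and free over $\kappa[t]$ and agrees with $R\otimes\kappa$ after inverting $t$. We check that $D$ is regular along $t=0$, so that it is the normalization.

\smallskip
\emph{Case 1: $w\ne0$ in $\kappa$.} We use $\ell$ as a coordinate instead of $y$, and \eqref{eq.ell} as an equation instead of $f_2$. Then $R\otimes\kappa$ has the $\kappa[t]$-basis $x^i\ell^j$, $0\le i,j<p$. Adjoining $T=\ell/t$ gives
\[
D=\kappa[t,x,T]/\langle f_1,\ T^p-v^py+w^px\rangle,\qquad y=(u+vx-tT)/w,
\]
with basis $x^iT^j$. Hence
\[
\dim_\kappa D/(R\otimes\kappa)=p\sum_{j<p}j=p^2(p-1)/2 .
\]
Along $t=0$, the Jacobian determinant of the two equations with respect to $t,x$ is $w^{p-1}(v^{p+1}-w^{p+1})$. So $D$ is regular if $v^{p+1}\ne w^{p+1}$.

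Suppose that $v^{p+1}=w^{p+1}$ in $\kappa$, and put $\zeta=v/w$ and $r=u/w$. Then $w=r^p+z\zeta^p$, so $\kappa=k(\zeta)(r)$. The extension $k(\zeta)/k$ is finite and separable, since $\zeta^{p+1}=1$. The element $r$ is transcendental over $k$, since $s$ is not the closed point. For $t=0$ we have $y=r+\zeta x$ and $v^py-w^px=v^pr$. Therefore
\[
D/tD=\kappa[x,T]/\langle x^p-z,\ T^p-v^pr\rangle .
\]
This is a field, because $z$ is not a $p$-th power in $\kappa$ and $r$ is not a $p$-th power in $k(\zeta,z^{1/p})(r)$. So $D$ is again regular.

\smallskip
\emph{Case 2: $w=0$ and $v\ne0$ in $\kappa$.} We use $\ell$ instead of $x$, and \eqref{eq.ell} instead of $f_1$. Adjoining $T=\ell/t$ gives
\[
D=\kappa[t,y,T]/\langle f_2,\ T^p-v^py\rangle,\qquad x=(tT-u)/v .
\]
The bases are now $y^i\ell^j$ and $y^iT^j$, so the colength is the same as before. Along $t=0$ the Jacobian determinant with respect to $t,y$ is $v^{2p}\ne0$.

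\smallskip
\emph{Case 3: $s$ is the closed point.} Here $R_0=k[t,x,y]/\langle x^p-z-t^py,\ y^p-t^px\rangle$. Adjoining $T=y/t$ gives
\[
D=k[t,x,T]/\langle x^p-z-t^{p+1}T,\ T^p-x\rangle ,
\]
with basis $x^i(y/t)^j$. The colength is once more $p^2(p-1)/2$, and $D/tD=k[T]/\langle T^{p^2}-z\rangle$ is a field.

\smallskip
\emph{The closed fiber of the normalization.} Suppose that $B_0$ is normal. Then $B_0$ is the ring $D$ of Case 3. Choose $e\ge1$ with $B\subset t^{-e}R$. The inclusion of $B/R$ into the finite free $A$-module $t^{-e}R/R$ is injective modulo $\fm$. So $M:=t^{-e}R/B$ is free over $A$, with $M_0=t^{-e}R_0/D$.

The classes of $1/t$ and $x/t$ are linearly independent in $M_0$. Hence there is a linear form $\sigma:M\to A$ with $\sigma(1/t)=0$ and $\sigma(x/t)=1$. Since $\ell/t\in B$, we get
\[
0=\sigma(\ell/t)=v-w\,\sigma(y/t).
\]
But $v\notin wA$, a contradiction. The last statement follows because a fiberwise normalization would be the normalization of $X$, as shown in the proof of Theorem \ref{thm.crit}.
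\end{proof}

This family satisfies every hypothesis of \cite[Theorem 33(3)]{GP21}, except that $A$ is normal instead of principal. So it disproves the conjectured extension of that theorem. The inequality can fail too.

\begin{proposition}\label{prop.drop}
There are a normal local domain $A$, essentially of finite type over $k$ and with residue field $k$, and a family of geometrically reduced curves over $A$ whose closed fiber $X_s$ satisfies
\[
\delta(X_s)=p^2(p-1)^2/2\ <\ p^3(p-1)/2\ \le\ \delta(X_\eta).
\]
\end{proposition}

\begin{proof}
\emph{The base.} Let $\theta=z^{1/p}$ and $\Gamma=k(\theta)[a_1,a_2,b_1,b_2,u,v]$. Let $\partial_\theta$ be the $k$-derivation of $\Gamma$ that kills the six variables and maps $\theta$ to $1$. Consider the derivations
\[
D_1=u\partial_{a_1}+v\partial_{b_2}+ub_1\partial_\theta,\qquad
D_2=u\partial_{a_2}+v\partial_{b_1}+ub_2\partial_\theta .
\]
Let $K$ be their common field of constants in the fraction field of $\Gamma$. The ring $\Gamma\cap K$ contains $k$ and all $p$-th powers of elements of $\Gamma$. So it is a normal domain of finite type over $k$ with fraction field $K$. Let $A$ be its localization at the prime below the ideal generated by the six variables.

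We claim that $A$ has residue field $k$. Let $g\in\Gamma\cap K$. The $D_i$ are homogeneous of degree one in $u,v$, so they also kill $g':=g|_{u=v=0}$. Comparing coefficients of $u$ and $v$ gives
\[
\partial_{b_1}g'=0,\qquad\partial_{a_1}g'+b_1\partial_\theta g'=0 .
\]
Applying $\partial_{b_1}$ to the second equation yields $\partial_\theta g'=0$. So the constant term of $g$ lies in $k$, as claimed.

\smallskip
\emph{The family.} Put $t_i:=y_i^p-a_i^p$ and $R:=A[x,y_1,y_2]/\langle g_1,g_2\rangle$ with
\[
g_1=t_1-y_2t_2^{p-1},\qquad g_2=x^p-z-b_1^pt_1-b_2^pt_2-t_2^px .
\]
This ring is free over $A[y_2]$ with basis $y_1^ix^j$, $0\le i,j<p$. The Jacobian determinant with respect to $y_2,x$ is $t_2^{2p-1}$. So Remark \ref{rem.curves} applies.

\smallskip
\emph{The closed fiber.} We have $R_0=C[x]/\langle x^p-z-y_2^{p^2}x\rangle$, where
\[
C=k[y_1,y_2]/\langle y_1^p-y_2^{p^2-p+1}\rangle .
\]
The monomial curve $C$ has colength $p(p-1)^2/2$ in its normalization $k[\tau]$, where $y_2=\tau^p$. The ring
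\[
R_0\otimes_Ck[\tau]=k[\tau,x]/\langle x^p-z-\tau^{p^3}x\rangle
\]
is smooth for $\tau\ne0$ and is a field modulo $\tau$. So it is the normalization of $R_0$. Since $R_0$ is free of rank $p$ over $C$, we get $\delta(X_s)=p^2(p-1)^2/2$.

\smallskip
\emph{The generic fiber.} Put $\lambda=v/u$ and
\[
\ell:=x-\theta-b_1(y_1-a_1)-b_2(y_2-a_2)-\lambda(y_1-a_1)(y_2-a_2).
\]
Applying $D_1$ to the coefficients of $\ell$ gives
\[
-ub_1+ub_1-v(y_2-a_2)+\lambda u(y_2-a_2)=0,
\]
and by symmetry the same holds for $D_2$. So $\ell\in K[x,y_1,y_2]$. In $R\otimes K$ we have
\[
\ell^p=x^p-z-b_1^pt_1-b_2^pt_2-\lambda^pt_1t_2=t_2^p(x-\lambda^py_2).
\]
Thus $\ell/t_2$ is integral over $R\otimes K$. The elements $y_1^i\ell^j$, $0\le i,j<p$, form a $K[y_2]$-basis of $R\otimes K$, and the normalization contains all $y_1^i\ell^j/t_2^j$. As $t_2$ has degree $p$ in $y_2$, we obtain $\delta(X_\eta)\ge p\sum_{j<p}pj=p^3(p-1)/2$.
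\end{proof}

Together with Theorem \ref{thm.semi}, these families determine the residue fields for which normality of the base is enough.

\begin{theorem}\label{thm.sharp}
Let $k$ be a field. Consider all families of INNSs over excellent normal local domains with residue field $k$, and let $s$ denote the closed point. The following are equivalent.
\begin{enumerate}
\item[(i)] $k$ is perfect.
\item[(ii)] Every such family satisfies $\delta(X_s)\ge\delta(X_\eta)$.
\item[(iii)] In every such family with constant delta invariant, $Y_s$ is normal.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{thm.semi}(2), (i) implies (ii) and (iii). If $k$ is imperfect, then (ii) fails by Proposition \ref{prop.drop} and (iii) fails by Proposition \ref{prop.const}.
\end{proof}

\end{document}
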